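# The optimal mass bound from two-loop stability in singlet extensions of the SM with dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scans of the complex singlet extension of the Standard Model (CxSM) have indicated that stability at high energies requires a new visible scalar heavier than 140 GeV, or 170 GeV if the model also accounts for dark matter. We show analytically that both bounds fail in the dark phase, and we find the bound that replaces them. The analysis covers any number $N\geq2$ of real singlets with an $O(N)$ symmetry broken by linear and quadratic terms, and uses the two-loop equations for the scalar couplings. If at least half of the new states mix with the Higgs, stability up to the GUT scale and the Higgs signal strength force one of these to be heavier than 62.4 GeV. This is optimal to within 0.2 GeV, since every non-degenerate spectrum above half the Higgs mass is compatible with stability up to the Planck scale. Adding the relic density and the LZ limit does not raise the bound for this class of models. In the CxSM we also prove that any new state lighter than 60 GeV requires a visible partner heavier than 137 GeV.

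## I. Introduction

For the measured Higgs and top masses, the quartic coupling of the Standard Model (SM) turns negative near $10^{10}$ GeV [1,2]. The SM also has no dark matter candidate. Scalar singlets can address both problems, so it is important to know where their masses must lie if they do.

Costa, Morais, Sampaio and Santos [3,4] studied this question with two-loop scans of the CxSM [5]. They concluded that stability requires a new visible scalar above 140 GeV. With the relic density and the LUX limit imposed, this became 170 GeV, and the dark particle had to be heavier than about 50 GeV. A similar bound on the visible state was found for a real singlet [6], and tension between light CxSM spectra and a high cutoff was reported in [7]. The scans of [8] gave 130–160 GeV under Planck scale boundary conditions. Without those conditions they also contain lighter states, but there the top mass and $\alpha_s$ vary by $3\sigma$, a range that reaches the stability boundary of the SM itself.

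Two stabilising mechanisms are well known. Mixing with a heavier state raises the Higgs quartic coupling at tree level [9]. The portal coupling raises its beta function, even without mixing [10]. The second mechanism has been mapped numerically at two loops for $O(N)$ models [11] and for a real singlet [12]. In [11] even a feeble portal was found to suffice if the singlet self-coupling is large.

In this study we replace the scans by inequalities. We show that perturbative unitarity at all scales excludes feeble portals, uniformly in $N$, unless mixing helps. An exact identity for the Higgs trilinear couplings turns this into mass bounds (Theorems 1 and 2). We then construct stable models that saturate the first bound (Theorem 3). These include CxSM points with the observed relic density and a visible scalar at 63 GeV.

## II. A softly broken singlet model with dark matter

We add real singlets $\phi=(\phi_1,\dots,\phi_N)$, $N\geq2$, with $O(N)$ invariant quartic terms and arbitrary linear and quadratic terms. About a stationary point with $v=246.22$ GeV and $\langle\phi\rangle=\mathbf v_S$, any such potential can be written as

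$$
V=\lambda X^2+\frac{\delta}{2}XY+\frac{\zeta}{8}Y^2+\frac12\chi^TK\chi ,\tag{1}
$$

where $X=H^\dagger H-v^2/2$, $Y=\phi^2-\mathbf v_S^2$, $\chi=\phi-\mathbf v_S$, and $K$ is a symmetric matrix.

The CxSM has $N=2$, and the couplings $(\lambda,\delta_2,d_2)$ of [3] equal our $(4\lambda,2\delta,2\zeta)$. Its dark phase has $\mathbf v_S=(v_S,0)$ and $K={\rm diag}(K_S,m_{\rm DM}^2)$, with $a_1=-K_Sv_S/\sqrt2$ and $b_1=K_S-m_{\rm DM}^2$. In its broken phase both components of $\mathbf v_S$ are non-zero.

The mass eigenstates are the observed Higgs $H_h$, with $m_h=125.2$ GeV, and $N$ new states $H_a$. The doublet fluctuation is $h=\kappa_hH_h+\sum_a\kappa_aH_a$. We call $H_a$ *visible* if $\kappa_a\neq0$. Orthogonality and the $hh$ entry of the mass matrix give

$$
s^2\equiv\sum_a\kappa_a^2=1-\kappa_h^2,\qquad
u_0\equiv\lambda-\frac{m_h^2}{2v^2}=\sum_a\kappa_a^2\,\frac{m_a^2-m_h^2}{2v^2}.\tag{2}
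$$

The soft terms can be eliminated from the couplings $g_{haa}=\partial^3V/\partial H_h\partial H_a^2$.

**Lemma.** *In every phase, and for every $a$,*

$$
\frac{\delta\, g_{haa}}{\kappa_hv}=(\delta^2-2\zeta u_0)(1-3\kappa_a^2)+\frac{\kappa_a^2}{v^2}\Big[\delta(m_h^2+2m_a^2)+2\zeta(m_h^2-m_a^2)\Big].\tag{3}
$$

*Proof.* Let $i$ run over all $N+1$ eigenstates. Put $W=\mathbf v_S\cdot\chi=\sum_iW_iH_i$ and $\Phi^2=h^2+\chi^2=\sum_iH_i^2$. The cubic part of (1) is

$$
\tfrac12\Phi^2(\delta vh+\zeta W)+(\lambda-\tfrac12\delta)vh^3+\tfrac12(\delta-\zeta)h^2W .
$$

Therefore

$$
g_{haa}=\delta v\kappa_h+\zeta W_h+(6\lambda-3\delta)v\kappa_h\kappa_a^2+(\delta-\zeta)(\kappa_a^2W_h+2\kappa_h\kappa_aW_a).
$$

The $h$ row of the eigenvalue equation reads $\delta vW_i=\kappa_i(m_i^2-2\lambda v^2)$. Substituting this and $2\lambda v^2=m_h^2+2u_0v^2$ gives (3). ∎

### A. Renormalisation group equations and stability

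Let $\varepsilon=1/(16\pi^2)$ and $\tau=\varepsilon\ln(\mu/M_t)$. A prime denotes $d/d\tau$, and a subscript 0 denotes a value at $M_t$. The scales $10^{14}$ GeV, $10^{16}$ GeV (the GUT scale) and $M_{\rm Pl}$ correspond to

$$\tau_*=0.1715,\qquad \tau_G=0.2007,\qquad \tau_P=0.2457 .$$

We write $y$ for the top Yukawa coupling and set $G=3g_2^2+g_Y^2$ and $w=(N+2)\zeta$. The two-loop equations [4,11,13] are

$$
\lambda'=\beta_{\rm SM}(\lambda)+\tfrac12N\delta^2\,[1-\varepsilon(10\lambda+4\delta)],\tag{4}
$$

$$
\delta'/\delta=b(\lambda)+w\,(1-\tfrac52\varepsilon\zeta)+c\,\delta-\tfrac12\varepsilon N\delta^2,\tag{5}
$$

$$
\zeta'=(N+8)\zeta^2-\varepsilon(9N+42)\zeta^3+4\delta^2\,[1+\varepsilon(2G-6y^2-5\zeta-4\delta)].\tag{6}
$$

With $a=\partial\beta_{\rm SM}/\partial\lambda$, the coefficients are

$$
\begin{aligned}
a(\lambda)&=48\lambda+12y^2-3G+\varepsilon[-936\lambda^2+72\lambda(G-4y^2)+c_a],\\
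b(\lambda)&=12\lambda+6y^2-\tfrac32G+\varepsilon[-60\lambda^2+24\lambda(G-3y^2)+c_b],\\
c&=4+\varepsilon(G-12y^2-72\lambda-10\delta-6w),\\
c_a&=2Qy^2-3y^4-\tfrac{73}{8}g_2^4+\tfrac{39}{4}g_2^2g_Y^2+\tfrac{629}{24}g_Y^4,\\
c_b&=Qy^2-\tfrac{27}{2}y^4-\tfrac{145}{16}g_2^4+\tfrac{15}{8}g_2^2g_Y^2+\tfrac{557}{48}g_Y^4,
\end{aligned}
$$

where $Q=40g_3^2+\frac{45}{4}g_2^2+\frac{85}{12}g_Y^2$.

Following [3,4], we call the flow *stable up to* $\Lambda$ if two conditions hold at every scale from $M_t$ to $\Lambda$:

- **Boundedness from below:** $\lambda>0$, $\zeta>0$ and $\delta>-\sqrt{2\lambda\zeta}$.
- **Perturbative unitarity:** the numbers $4\lambda$, $2\zeta$, $2\delta$ and the eigenvalues of $\begin{pmatrix}12\lambda&2\sqrt N\delta\\2\sqrt N\delta&w\end{pmatrix}$ are at most $16\pi$ in modulus. In particular $w\leq16\pi$ and $\sqrt N|\delta|\leq8\pi$.

Two approximations define our setting. First, the gauge and top couplings follow their SM trajectories. The singlets affect these only through the two-loop Yukawa beta function, an effect found to be insignificant in [8]. Second, singlet effects at the weak scale are treated at tree level. Thus $\lambda(0)=\bar\lambda(0)+u_0$, where $\bar\lambda(\tau)$ is the running SM coupling.

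Besides $\bar\lambda$, we need two SM integrating factors,

$$
Z=\exp\int_0^\tau a(\bar\lambda)\,d\tau,\qquad B=\exp\int_0^\tau b(\bar\lambda)\,d\tau .
$$

For $M_t=172.57$ GeV and $\alpha_s(M_Z)=0.1180$, their approximate values are as follows.

| $\mu$ [GeV] | $M_t$ | $10^4$ | $10^6$ | $10^8$ | $10^{10}$ | $10^{12}$ | $10^{14}$ | $10^{16}$ | $M_{\rm Pl}$ |
|---|---|---|---|---|---|---|---|---|---|
| $\tau$ | 0 | .026 | .055 | .084 | .113 | .142 | .172 | .201 | .246 |
| $y^2$ | .87 | .60 | .44 | .35 | .28 | .24 | .20 | .18 | .14 |
| $G$ | 1.39 | 1.31 | 1.24 | 1.18 | 1.13 | 1.09 | 1.05 | 1.02 | .99 |
| $\bar\lambda$ | .126 | .069 | .034 | .014 | .002 | −.005 | −.009 | −.010 | −.010 |
| $B$ | 1 | 1.10 | 1.16 | 1.19 | 1.19 | 1.19 | 1.18 | 1.16 | 1.13 |
| $Z$ | 1 | 1.27 | 1.47 | 1.57 | 1.60 | 1.60 | 1.56 | 1.50 | 1.40 |

The couplings in the end columns come from the interpolation formulae of [2]. The other entries follow by elementary quadrature of the SM equations. As a check, [2] gives $\partial\bar\lambda/\partial m_h=0.00206\ {\rm GeV}^{-1}$ at $M_t$ and $0.0029\ {\rm GeV}^{-1}$ at $M_{\rm Pl}$. Their ratio, 1.41, agrees with $Z(\tau_P)$.

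We take the following properties of the SM running on $[0,\tau_P]$ as input. The proofs use nothing else about it.

- **(S1)** $y^2\leq0.9$, $G\leq1.4$ and $-0.015\leq\bar\lambda\leq0.13$.
- **(S2)** $1\leq B\leq1.22$ and $B^2\leq Z\leq1.15B^2$, so that $Z\leq1.72$.
- **(S3)** $\bar\lambda/Z\leq-0.005$ at $\tau_*$.
- **(S4)** $\bar\lambda/Z\geq0.01-0.1\tau$.

Now define

$$u=\lambda-\bar\lambda,\qquad U=u/Z,\qquad d=\sqrt{N/2}\,|\delta|/B .$$

The sign of $\delta$ is preserved by (5). Equations (4) and (5) become, exactly,

$$
U'=kZU^2+\frac{B^2}{Z}\,d^2\,[1-\varepsilon(10\lambda+4\delta)],\tag{7}
$$

$$
d'/d=\tilde k\,u+w\,(1-\tfrac52\varepsilon\zeta)+c\,\delta-\tfrac12\varepsilon N\delta^2,\tag{8}
$$

where

$$k=24+\varepsilon[36(G-4y^2)-936\bar\lambda-312u],\qquad \tilde k=12+\varepsilon[24(G-3y^2)-120\bar\lambda-60u].$$

For $\lambda,\zeta>0$, (S1) gives the following bounds, which we use throughout:

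$$
\begin{aligned}
&k,\tilde k>0&&\text{if }u\leq1,\\
&k\leq24.5,\quad \tilde k\leq12.25&&\text{if }u\geq-0.002,\\
&c\leq4.01&&\text{if }\delta>0,\\
&c>1&&\text{if }\lambda\leq1,\ \delta\leq2.4,\ w\leq16\pi .
\end{aligned}\tag{9}
$$

### B. Phenomenological constraints

The lower bounds use a single measurement, the Higgs signal strength. ATLAS and CMS find $1.05\pm0.06$ and $1.002\pm0.057$ [14]. We attribute this signal to $H_h$ alone and require

$$
\mu_h=\frac{\kappa_h^4\,\Gamma_{\rm SM}}{\kappa_h^2\,\Gamma_{\rm SM}+\Gamma_{\rm new}}\geq0.9,\qquad \Gamma_{\rm SM}=4.1\ {\rm MeV}.
$$

For $m_a<m_h/2$ put $\hat g_a=|g_{haa}/(\kappa_hv)|$ and $\beta_a=(1-4m_a^2/m_h^2)^{1/2}$. Then

$$\Gamma(H_h\to H_aH_a)=\kappa_h^2\,\hat g_a^2\beta_a\,\frac{v^2}{32\pi m_h},\qquad \frac{v^2}{32\pi m_h}=4.82\ {\rm GeV}.$$

The requirement on $\mu_h$ therefore implies

$$
s^2\leq0.1,\qquad \sum_{m_a<m_h/2}\hat g_a^2\beta_a\leq10^{-4}\,(1-10s^2).\tag{10}
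$$

For these states $(m_h^2+2m_a^2)/v^2<0.39$, and the last term in (3) is non-negative. Hence, for either sign of $\delta_0\neq0$,

$$
\hat g_a\geq\Big(|\delta_0|-\frac{2\zeta_0u_0}{|\delta_0|}\Big)(1-3\kappa_a^2)-0.39\,\kappa_a^2 .\tag{11}
$$

Dark matter enters only in our examples. These have one dark particle, much heavier than all other states, and very small mixing. It annihilates through the contact vertices into the four components of $H$ and the $N-1$ light singlets. At leading order, with relative corrections of order $v^2/m_{\rm DM}^2$ to the annihilation rate,

$$
\langle\sigma v_{\rm rel}\rangle=\frac{4\delta_0^2+(N-1)\zeta_0^2}{64\pi m_{\rm DM}^2},\qquad
\sigma_{\rm SI}=\frac{\delta_0^2f_n^2m_n^4}{4\pi m_h^4m_{\rm DM}^2}.\tag{12}
$$

Here $m_n$ is the nucleon mass and $f_n\simeq0.30$. For $N=1$ these are the standard expressions [15].

Freeze-out gives the observed abundance for $\langle\sigma v_{\rm rel}\rangle\simeq1.9\times10^{-9}\ {\rm GeV}^{-2}$ [16]. At 1 TeV the limit on $\sigma_{\rm SI}$ is about $10^{-44}\ {\rm cm}^2$ for the LUX data used in [3,4], and about $3\times10^{-47}\ {\rm cm}^2$ for LZ [17]. Both limits grow linearly at larger masses.

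## III. Discussion of the results

### A. A necessary condition for stability

We write $x^+=\max(x,0)$.

**Proposition 1.** *Suppose the flow is stable up to the GUT scale.*

*(a) For every $N\geq2$, if $u_0\leq0$ then $N\delta_0^2>0.009$.*

*(b) For $N=2$, we have $\zeta_0<0.56$ and $u_0^++0.48\,\delta_0^2>0.0048$.*

*Proof.* We first bound the singlet self-coupling. Unitarity gives $\zeta\leq4\pi$ and $\delta\leq8\pi/\sqrt2$, so the square bracket in (6) is positive. Also

$$\varepsilon(9N+42)\zeta\leq\frac{9N+42}{\pi(N+2)}<6 .$$

Thus $w'\geq w^2$. Integrating down from $w(\tau_G)\leq16\pi$ gives

$$
w\leq\frac1{\tau_L-\tau},\qquad \tau_L=\tau_G+\frac1{16\pi}=0.2206 .\tag{13}
$$

For $N=2$, insert (13) into $(1/\zeta)'\leq-10+60\varepsilon\zeta$. With $x=\tau_G-\tau$,

$$
\frac1\zeta\geq\frac1{4\pi}+10x-15\varepsilon\ln(1+16\pi x)>9x,
$$

where we used $\ln(1+z)\leq0.81+z/5$. Hence $\zeta_0<0.56$ and

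$$
w\leq\frac{4}{9(\tau_G-\tau)}\qquad(N=2).\tag{14}
$$

Let $\bar w$ be the right-hand side of (13) in case (a), and of (14) in case (b). Put $R=\exp\int_0^\tau\bar w$ and $I_j=\int_0^{\tau_*}R^j\,d\tau$. Then $R\leq4.5$ on $[0,\tau_*]$, and

$$
\begin{aligned}
\text{(a)}\quad&R=(1-\tau/\tau_L)^{-1},&&I_1<0.332,\quad I_2<0.772,\\
\text{(b)}\quad&R=(1-\tau/\tau_G)^{-4/9},&&I_1<0.238,\quad I_2<0.349 .
\end{aligned}
$$

Next we bound the portal. We may assume $u_0<0.005$ and $|\delta_0|\leq0.1$, since otherwise the remaining claims are immediate. By (S3), $\lambda(\tau_*)>0$ requires $U(\tau_*)>0.005$. Let $\tau_1<\tau_*$ be the first point at which $U=0.005$. On $[0,\tau_1]$ we have $u\leq0.0086$, so (8) and (9) give

$$
d'\leq\big(0.106+\bar w+4.01\,\delta^+\big)\,d .
$$

Using $B\leq1.22$ and integrating this Bernoulli inequality,

$$
d\leq\frac{1.02\,R\,d_0}{1-5I_1\delta_0^+}.\tag{15}
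$$

For $\delta>0$ the square bracket in (7) is at most 1. For $\delta<0$, (15) gives $|\delta|\leq5.6|\delta_0|$, so the bracket is at most $1+0.15|\delta_0|\leq(1-5I_1|\delta_0|)^{-2}$.

Finally, integrate (7) up to $\tau_1$, starting from the last earlier point at which $U=u_0^+$. On that interval $0\leq U\leq0.005$, so the first term contributes less than $24.5\times1.72\times0.005^2\,\tau_*<0.0002$. For either sign of $\delta$ we obtain

$$
0.0048-u_0^+<\frac{N\delta_0^2}{2}\,\frac{1.02^2\,I_2}{(1-5I_1|\delta_0|)^2}.\tag{16}
$$

In case (a), $N\delta_0^2\leq0.009$ would give $|\delta_0|<0.068$. The right-hand side would then be below 0.0047, a contradiction. In case (b) the right-hand side is at most $0.48\,\delta_0^2$. ∎

Part (a) limits the feeble-portal mechanism of [11]. A flow with $u_0\leq0$ and $N\delta_0^2\leq0.009$ can remain bounded from below only by violating perturbative unitarity before the GUT scale.

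### B. Lower bounds on the masses

**Theorem 1.** *Let $N\geq2$. Suppose that the flow is stable up to the GUT scale and that $\mu_h\geq0.9$. Then either a visible new scalar is heavier than the Higgs, or more than half of the new scalars are heavier than 62.4 GeV.*

*In particular, if at least half of the new scalars are visible, as in the dark phase of the CxSM, then a visible one is heavier than 62.4 GeV.*

*Proof.* Suppose no visible state is heavier than the Higgs. Then $u_0\leq0$ by (2), and Proposition 1 gives $N\delta_0^2>0.009$.

Suppose also that $n\geq N/2$ states have mass at most 62.4 GeV. Each has $\beta_a>0.079$, and $\sqrt n\,|\delta_0|>0.067$. Sum (11) over these states and apply the Cauchy–Schwarz inequality:

$$
\Big(\sum\hat g_a^2\Big)^{1/2}\geq\frac{|\delta_0|(n-3s^2)-0.39s^2}{\sqrt n}\geq0.067\,(1-9s^2).
$$

The identity $(1-9s^2)^2=0.36(1-10s^2)+(9s^2-0.8)^2$ then gives

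$$
\sum\hat g_a^2\beta_a>3.5\times10^{-4}\,(1-9s^2)^2\geq1.26\times10^{-4}\,(1-10s^2).
$$

This contradicts (10). ∎

A bound close to the 140 GeV of [3,4] does hold when the spectrum contains a light state.

**Theorem 2.** *Let $N=2$, in any phase, under the hypotheses of Theorem 1. If one new scalar has mass at most 60 GeV, then the other is visible and heavier than 137 GeV.*

*Proof.* If $\delta_0=0$ then $u_0=0$, which Proposition 1(b) excludes. Let $m_1\leq60$ GeV and $x=\kappa_1^2\leq0.1$. Since $\beta_1>0.285$, (10) gives $\hat g_1<0.019$. By (11),

$$
|\delta_0|-\frac{2\zeta_0u_0}{|\delta_0|}\leq\frac{0.019+0.39x}{1-3x}\leq0.019+0.64x .\tag{17}
$$

If $u_0\leq0$, this gives $|\delta_0|\leq0.083$, whereas Proposition 1(b) requires $|\delta_0|>0.1$. So $u_0>0$, and by (2) the state $H_2$ is visible and heavier than the Higgs.

Suppose $m_2\leq137$ GeV. Since $\kappa_2^2\leq0.1-x$, (2) gives $u_0\leq0.00256-0.125x$. Proposition 1(b) then gives $|\delta_0|>0.068$. The left-hand side of (17) therefore exceeds

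$$0.068-\frac{1.12\,u_0}{0.068}\geq0.025+2x,$$

a contradiction. ∎

Thus, if the visible CxSM scalar is lighter than 137 GeV, the dark particle must be heavier than 60 GeV. This needs no assumption about its abundance or its production mechanism.

### C. Stable models at the bound

**Proposition 2.** *Let $|u_0|\leq0.001$.*

*(a) For every $N\geq2$, the flow with $\delta_0=0.3\sqrt{2/N}$ and $w_0=0.52$ is stable up to the Planck scale.*

*(b) For $N=30$, the flow with $\delta_0=0.04$ and $w_0=3.6$ is stable up to the GUT scale.*

*Proof.* In both cases $\delta>0$. While $\zeta>0$, (6) gives

$$
w'\leq\frac{N+8}{N+2}\,w^2+8.15\,\frac{N+2}{N}\,B^2d^2 .\tag{18}
$$

(a) Define

$$\xi=5.3\,U^+,\qquad D=1.22\,d,\qquad z=\tfrac5{16}w,\qquad r^2=\xi^2+z^2,\qquad \rho^2=r^2+D^2 .$$

Initially $\rho<0.401$. Consider the largest initial subinterval of $[0,\tau_P]$ on which $\lambda,\zeta>0$ and $\rho<2.4$. There $\lambda<1$, $\delta\leq D<2.4$ and $w<7.7$, so unitarity holds. By (6) and (7), both $w$ and $U$ increase. In particular $w\geq0.52$ and $u\geq-0.00172$.

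Equations (7)–(9) and (18) give

$$
\xi'\leq8\xi^2+3.6D^2,\qquad D'\leq D\,(4\xi+4.01D+3.2z),\qquad z'\leq8z^2+5.1D^2 .
$$

It follows that

$$
\rho\rho'\leq8r^3+11.3\,rD^2+4.01D^3\leq8.4\,\rho^3 .
$$

To check the last step, set $\rho=1$ and use $D^3\leq(1-r^2)(1-r^2/2)$. The middle expression is then at most

$$F(r)=4.01+11.3r-6.015r^2-3.3r^3+2.005r^4 .$$

This polynomial is concave on $[0,1]$, with $F(3/4)<8.35$ and $0<F'(3/4)<0.1$. Hence $F<8.4$. Integrating,

$$\rho\leq\frac{0.401}{1-8.4\times0.401\,\tau_P}<2.34 .$$

For the lower bound on $\lambda$, (8) gives $d'/d\geq-0.022+0.96\times0.52-0.037>0$, so $d\geq0.3$. The square bracket in (7) exceeds 0.87, and therefore $U'\geq0.87\times0.09/1.15>0.068$. By (S4),

$$
\lambda/Z=\bar\lambda/Z+U\geq0.009-0.032\tau>0.001 .
$$

None of the conditions defining the interval can be saturated, so it extends to $\tau_P$.

(b) Consider the largest initial subinterval of $[0,\tau_G]$ on which

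$$\lambda,\zeta>0,\qquad w<32,\qquad d^2<0.002\,w^2,\qquad U<0.0022\,w .$$

These conditions hold initially, since $d_0^2=0.024$. On this interval $\zeta<1$, $\delta<0.0141\,w<0.46$ and $\lambda<0.26$, so unitarity holds. Again $U$ increases, and (6) and (18) give

$$1.12\,w^2\leq w'\leq1.22\,w^2 .$$

Hence $3.6\leq w<31$ up to $\tau_G$. Equations (7)–(9) give

$$d'/d<1.11\,w<w'/w,\qquad U'<0.0023\,w^2<0.0022\,w' ,$$

so the conditions on $d$ and $U$ cannot be saturated.

By (8), $d$ increases, so $\delta\geq0.04$. Then $c\delta-15\varepsilon\delta^2>0.022\geq-\tilde ku$, and

$$d'/d\geq0.98\,w\geq\frac{3.5}{1-3.5\tau}.$$

The square bracket in (7) exceeds 0.97, so $U'\geq0.02\,(1-3.5\tau)^{-2}$. By (S4),

$$
\frac\lambda Z\geq0.009-0.1\tau+\frac{0.02\,\tau}{1-3.5\tau}=\frac{0.009-0.1115\tau+0.35\tau^2}{1-3.5\tau}.
$$

The numerator has negative discriminant, so $\lambda$ stays positive and the interval extends to $\tau_G$. ∎

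Part (a) uses (S4) only through the weaker condition $\bar\lambda/Z>0.001-0.068\tau$. The table satisfies this with a margin above 0.004. The older inputs $m_h=126$ GeV, $M_t=173.34$ GeV and $\alpha_s=0.1184$ lower $\bar\lambda(M_{\rm Pl})$ by less than 0.002 [2]. Our disagreement with [3,4] therefore does not come from updated SM parameters.

**Theorem 3.** *Take the couplings of Proposition 2(a) or 2(b). Choose any distinct masses $m_1,\dots,m_N>m_h/2$, all different from $m_h$, and any subset of states to be visible. Then there is a potential (1) with this spectrum such that:*

- *the electroweak vacuum is its global minimum;*
- *the flow is stable up to the scale given in Proposition 2;*
- *the chosen states have non-zero, arbitrarily small $\kappa_a$, and each remaining state is protected by an unbroken $\mathbb Z_2$;*
- *$\mu_h$ is arbitrarily close to 1.*

*Proof.* Start from $\mathbf v_S=0$, $K={\rm diag}(m_a^2)$ and $\lambda=m_h^2/(2v^2)>0.129$. If $m$ is the smallest new mass, then

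$$
V\geq\lambda X^2+\tfrac12(m^2+\delta_0X)\phi^2+\tfrac18\zeta_0\phi^4,\qquad X\geq-v^2/2 .
$$

Where $m^2+\delta_0X\geq0$, this is positive except at the vacuum. Elsewhere $|m^2+\delta_0X|\leq|X|(\delta_0-2m^2/v^2)$. So $V>0$ there provided

$$
\delta_0-2m^2/v^2<\sqrt{2\lambda\zeta_0}.\tag{19}
$$

Since $2m^2/v^2>0.129$, (19) is immediate in case (b). In case (a) put $t=\sqrt{2/N}\leq1$. The left-hand side is at most $0.171t$. The right-hand side is at least $0.183t$, because $\zeta_0\geq0.13t^2$. The vacuum is thus the unique global minimum up to gauge transformations, and it is non-degenerate.

Now give $\mathbf v_S$ small equal components along the states chosen to be visible. The mass matrix becomes

$$
\begin{pmatrix}2\lambda v^2&\delta_0v\,\mathbf v_S^T\\ \delta_0v\,\mathbf v_S&K+\zeta_0\mathbf v_S\mathbf v_S^T\end{pmatrix}.
$$

Its eigenvalues at $\mathbf v_S=0$ are simple. By the implicit function theorem, changes of order $|\mathbf v_S|^2$ in $\lambda$ and in the diagonal of $K$ restore the prescribed masses. The mixing factors are

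$$\kappa_a=\frac{\delta_0\,v\,v_{S,a}}{m_a^2-m_h^2}+O(|\mathbf v_S|^3),$$

and the remaining fields keep their symmetries $\phi_a\to-\phi_a$.

The vacuum stays stationary by the form of (1). It stays global for small $\mathbf v_S$, because it was unique and non-degenerate and the quartic potential is positive definite. Since $u_0=O(|\mathbf v_S|^2)$, Proposition 2 applies. All Higgs decays into pairs of new states are closed, so $\mu_h=\kappa_h^2\to1$. ∎

For $N=2$ with one visible state, this is the dark phase of the CxSM with $\delta_2=0.6$ and $d_2=0.26$. The 140 GeV bound therefore fails in that phase, and Theorem 1 is optimal to within 0.2 GeV for every $N$. The linear term is essential here, because it allows $v_S$ to be small at fixed mass. Such points are easy to miss in a broad scan over $v_S$.

It remains to impose the dark matter constraints. Take one heavy dark state and $N-1$ visible states near 63 GeV, with small mixing, say $|\kappa_a|\sim10^{-4}$. Their single production rates and the tree-level changes to Higgs couplings are then negligible. Their widths, of order $\kappa_a^2$ MeV, still far exceed the Hubble rate at freeze-out, so they stay in equilibrium and decay early.

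Theorem 3 leaves $m_{\rm DM}$ free, so we fix it by the relic density. Equation (12) gives:

| Model | $\delta_0$ | $\zeta_0$ | Stable up to | $m_{\rm DM}$ | $\sigma_{\rm SI}$ [cm$^2$] |
|---|---|---|---|---|---|
| CxSM | 0.3 | 0.13 | $M_{\rm Pl}$ | $\simeq1.0$ TeV | $8\times10^{-46}$ |
| $N=30$ | 0.04 | 0.1125 | $10^{16}$ GeV | $\simeq1.0$ TeV | $1.4\times10^{-47}$ |

The CxSM point lies an order of magnitude below the LUX limit, and the same holds for visible masses throughout 63–170 GeV. It is a counterexample to the 170 GeV bound under the dark matter constraints of [3,4].

LZ excludes that thermal point, but the second point lies a factor of about two below the LZ limit. Its dark matter annihilates mainly into the light singlets, as in secluded models [18]. Hence thermal freeze-out and LZ cannot raise the $N$-independent bound of Theorem 1 above 63 GeV.

The CxSM itself also reaches 63 GeV under the LZ limit if the reheating temperature $T_R$ is low, by the mechanism of [19]. For $m_{\rm DM}=4$ TeV, (12) gives $\sigma_{\rm SI}\simeq5\times10^{-47}\ {\rm cm}^2$, less than half the limit. Starting from no dark matter at $T_R$, the final abundance depends continuously on $T_R$. It tends to zero for small $T_R$, and to the freeze-out value, about fifteen times the observed one, for large $T_R$. Some intermediate $T_R$ therefore gives the observed value.

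## IV. Conclusions

We have derived scan-independent mass bounds from the two-loop running of softly broken $O(N)$ singlet models. In the dark phase of the CxSM, the bounds of 140 GeV and 170 GeV on the new visible scalar are replaced by 62.4 GeV. The same bound holds for every $N$ when at least half of the new states are visible, and every non-degenerate spectrum above 62.6 GeV can be stable up to the Planck scale. A heavier partner, above 137 GeV, is required in the CxSM as soon as either new state is lighter than 60 GeV.

These results assume the approximations of Sect. II A, the absence of cubic soft terms, and the central SM parameters encoded in (S1)–(S4). If the top quark were lighter by about 1.5 GeV, the SM would be stable [11] and no bound of this kind would exist. We have not studied the thermal history of the vacuum. Nor have we determined the optimal bound in the special case where $N=2$, standard freeze-out and the LZ limit are imposed together.
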